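\documentclass[a4paper,11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem*{finalremark}{Final remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Homothetic packings of typical convex bodies in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension $d$, a typical convex body has the following property: for almost all choices of radii, every homothetic packing with those radii is stress-free. Hence $n$ such bodies have at most $dn-d$ contacts, and they form a rigid cluster exactly when equality holds. The same is true for a typical centrally symmetric body, where we show that the bound is attained, and for an explicit dense family of analytic bodies. The proof replaces the planarity arguments of the two-dimensional theory by differential algebra. We also show that the hypotheses are needed. Euclidean balls with generic radii can be packed so that each touches exponentially many (in $d$) others, and in high dimensions stresses persist for an open set of shapes and radii once rotations are allowed.
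\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix $d\geq 2$ and a convex body $C\subset\R^d$. A \emph{$C$-packing} is a finite family of bodies $C_v=p_v+r_vC$, with $v\in V$ and $r_v>0$, whose interiors are pairwise disjoint. Following Dewar \cite{Dew}, we denote it by $P=(G,p,r)$, where the \emph{contact graph} $G=(V,E)$ records which pairs of bodies meet, and we call $r$ the \emph{radii}. We say that $C$ is \emph{regular} if it is smooth and strictly convex. In that case each edge $vw$ has a common tangent hyperplane, with a unit normal $\nu_{vw}$ pointing from $C_v$ to $C_w$. A \emph{stress} is a map $\omega:E\to\R$ such that
\begin{equation}\label{e:stress}
\sum_{w\in N(v)}\omega_{vw}\nu_{vw}=0\qquad\text{for all }v\in V,
\end{equation}
and $P$ is \emph{independent}, or \emph{stress-free}, if its only stress is zero. The contact graph of an independent packing satisfies Maxwell's count: it is \emph{$(d,d)$-sparse}, meaning that any $k\geq1$ vertices span at most $dk-d$ edges. Such a graph is \emph{$(d,d)$-tight} if also $|E|=d|V|-d$. Finally, $P$ is \emph{sticky rigid} if the only continuous motions of $p$ that preserve all contacts are translations.

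The basic question of the subject is whether randomly chosen radii force every packing to be independent. In the plane the answer is well understood.

\begin{theorem}[Connelly, Gortler and Theran \cite{CGT}]\label{t:cgt}
A packing of $n\geq2$ discs with algebraically independent radii is independent and has at most $2n-3$ contacts.
\end{theorem}

\begin{theorem}[Dewar \cite{Dew}]\label{t:dewar}
Let $C\subset\R^2$ be regular, centrally symmetric and not an ellipse. For almost all $r$, every $C$-packing $(G,p,r)$ has a $(2,2)$-sparse contact graph, is sticky rigid if that graph is tight, and is independent if the norm of $C$ has $2|V|-|E|-1$ continuous derivatives away from the origin.
\end{theorem}

There is also a version for squares \cite{DewSq}. Ozkan et al.\ \cite{Ozkan} conjectured that packings of balls in $\R^3$ with generic radii are stress-free, and Dewar \cite{DewSph} proved this \emph{genericity conjecture} when two of the balls touch each other and all the rest. The proofs of Theorems \ref{t:cgt} and \ref{t:dewar} use planarity, through Cauchy's sign-counting lemma, to show that the packings with a given contact graph form a manifold of the expected dimension. As is pointed out in \cite{DewSph}, that statement is false in $\R^3$. To our knowledge, the analogue of the genericity conjecture has not previously been established for any convex body in any dimension $d\geq3$.

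We prove it for most convex bodies, in all dimensions. Let $\cC_d$ be the space of convex bodies in $\R^d$ with the Hausdorff metric, and $\cK_d$ the subspace of bodies with $C=-C$.

\begin{theorem}\label{t:main}
For every $d\geq2$, each of $\cC_d$ and $\cK_d$ has a comeagre subset of regular bodies $C$ with the following property. For every finite set $V$ and almost all $r\in\R^V_{>0}$, every $C$-packing $P=(G,p,r)$ satisfies:
\begin{enumerate}[(i)]
\item $P$ is independent;
\item $G$ is $(d,d)$-sparse, and in particular $|E|\leq d|V|-d$;
\item $P$ is sticky rigid if and only if $|E|=d|V|-d$.
\end{enumerate}
\end{theorem}

Central symmetry is not required, which confirms for typical bodies a conjecture from the final remark of \cite{Dew}. No higher differentiability is required either. We deduce Theorem \ref{t:main} from a result about concrete bodies. These are the \emph{exponential bodies} of Definition \ref{d:exp}, which are dense in both spaces. One example is
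\begin{equation}\label{e:example}
\Bigl\{x\in\R^d:\ \sum_{j=1}^{4d^2}\sum_{l=1}^{9d^3}\cosh\Bigl(e^{\sqrt{q_{jl}}}\,(x_1+jx_2+\dots+j^{d-1}x_d)\Bigr)\leq 36d^5+1\Bigr\},
\end{equation}
where the $q_{jl}$ are distinct primes.

\begin{theorem}\label{t:exp}
Every exponential body has the property stated in Theorem \ref{t:main}.
\end{theorem}

The count in Theorem \ref{t:main} cannot be improved.

\begin{theorem}\label{t:sharp}
For every $C$ in a comeagre subset of $\cK_d$ there are infinitely many $n$ for which the following holds. Every $r$ in some non-empty open subset of $\R^n_{>0}$ occurs as the radii of an independent $C$-packing with exactly $dn-d$ contacts.
\end{theorem}

A typical shape is not enough by itself. Every convex body has a lattice packing in which each member touches at least $d(d+1)$ others \cite{SD}, so with equal radii Maxwell's count always fails. Generic radii are not enough by themselves either. A typical body has average contact number less than $2d$, but the ball behaves very differently.

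\begin{theorem}\label{t:ball}
There is $c>0$ such that for all large $d$ the following holds for some $n$. Every $r$ in some non-empty open subset of $\R^n_{>0}$ occurs as the radii of a packing of Euclidean balls in $\R^d$ in which each ball touches at least $2^{cd}$ others.
\end{theorem}

This is the correct order of growth, since the smallest ball in a packing touches fewer than $3^d$ others. Dewar \cite{Dew} also suggested that his results might extend to packings of rotated copies $p_v+r_vQ_vC$, with $Q_v\in SO(d)$. There a stress must balance torques as well as forces: we require \eqref{e:stress} and $\sum_w\omega_{vw}\,z_{vw}\wedge\nu_{vw}=0$, where $z_{vw}$ is the point of contact. In high dimensions Theorem \ref{t:main}(i) has no such extension.

\begin{theorem}\label{t:rot}
For every $d\geq34$ there are an open set $\mathcal{U}\subset\cC_d$ that meets $\cK_d$ and a non-empty open set $W\subset\R^{16}_{>0}$ such that every regular $C\in\mathcal{U}$ has, for every $r\in W$, a packing of rotated copies with radii $r$ and a non-zero stress.
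\end{theorem}

The obstacle to proving Theorem \ref{t:main} by Sard's theorem alone is that many contacts may use the same point of $\partial C$, so deforming $C$ does not move them independently. The same difficulty arises for unit distances in typical norms \cite{Mat,ABS}. We overcome it as follows. If stresses occur for a set of radii of positive measure, then they occur in an analytic family parametrised by the radii. The stress gives a linear relation among the formal differentials of all the contact points. By a lemma of Ax \cite{Ax}, this relation is also satisfied by their higher derivatives. We can therefore differentiate with respect to one radius, and this isolates a relation among the contact points on a \emph{single} body. For a suitable body that relation has at most $2d$ terms, and exponential bodies admit no relation so short.

Section \ref{sec:prelim} contains background material. Exponential bodies are studied in Section \ref{sec:exp}, and Theorems \ref{t:exp} and \ref{t:main} are proved in Section \ref{sec:main}. Section \ref{sec:sharp} contains the proof of Theorem \ref{t:sharp}, and Section \ref{sec:counter} the proofs of Theorems \ref{t:ball} and \ref{t:rot}.

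\section{Preliminaries}\label{sec:prelim}

\subsection{Convex bodies and packings}

Both $\cC_d$ and $\cK_d$ are Baire spaces in which the regular bodies are comeagre; see \cite{Klee} and \cite[Section 4]{Dew}. We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_C$ for the norm with unit ball $C\in\cK_d$. We use two standard stability facts. First, if $C_i\to C$ and points $x_i\in\partial C_i$ converge to $x$, then every limit of outer unit normals at $x_i$ is an outer normal of $C$ at $x$. Second, if a $C^1$ map is a submersion at one of its zeros, then every continuous map that is uniformly close to it has a zero nearby. The latter follows from Brouwer's fixed point theorem.

Let $C$ be regular and let $(G,p,r)$ be a $C$-packing. For $vw\in E$, write the point where $C_v$ meets $C_w$ as $p_v+r_vx_{vw}$. Then $x_{vw}\in\partial C$, the outer unit normal there is $\nu_{vw}$, and
\begin{equation}\label{e:contact}
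p_v+r_vx_{vw}=p_w+r_wx_{wv},\qquad \nu_{wv}=-\nu_{vw},\qquad x_{vw}\neq x_{vw'}\ \text{ for } w\neq w'.
\end{equation}
The last condition holds because two smooth bodies with the same outer normal at a common boundary point have overlapping interiors. The \emph{rigidity matrix} has as its rows the linear forms
\[
R_{vw}(q):=\nu_{vw}\cdot(q_w-q_v),\qquad q\in(\R^d)^V,
\]
and the stresses are the linear dependencies among these rows. For $C\in\cK_d$ this is the matrix of \cite{Dew}, up to a scaling of the rows.

\begin{lemma}\label{l:maxwell}
Let $C$ be regular and let $P=(G,p,r)$ be an independent $C$-packing. Then $G$ is $(d,d)$-sparse, and $P$ is sticky rigid if and only if $|E|=d|V|-d$.
\end{lemma}

\begin{proof}
The rows belonging to a subgraph on $k$ vertices involve $dk$ variables and vanish on translations, so there are at most $dk-d$ of them. The bodies $C_v$ and $C_w$ touch exactly when $p_w-p_v$ lies on the boundary of the smooth convex body $r_vC-r_wC$. This boundary is a $C^1$ hypersurface with normal $\nu_{vw}$ at $p_w-p_v$. By the implicit function theorem, the placements near $p$ with the same contacts form a manifold of dimension $d|V|-|E|$. It contains the $d$-dimensional family of translates of $p$, and the claim follows.
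\end{proof}

\subsection{Analytic families and derivations}

\begin{lemma}\label{l:section}
Let $Z$ be the common zero set of finitely many analytic functions on an open subset of $\R^n\times\R^m$. If the projection of $Z$ to $\R^n$ is not a null set, then $Z$ contains the graph of an analytic map defined on an open ball in $\R^n$.
\end{lemma}

\begin{proof}
The set $Z$ is a countable union of analytic submanifolds \cite[Section 2]{BM}. By Sard's theorem the projection is a submersion at some point of one of them, and there it has a local analytic section.
\end{proof}

Fix an open ball $U\subset\R^n$. Let $\cO$ be the ring of real analytic functions on $U$ and let $\cF$ be its field of fractions. A \emph{derivation of $\cF$} is an $\R$-linear map $D:\cF\to\cF$ with $D(fg)=fDg+gDf$. We apply such maps to vectors coordinatewise. The partial derivatives are derivations, but there are many others, since no continuity is assumed. In particular the chain rule for the exponential function can fail, and we set
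\[
\theta_D(t):=e^{-t}D(e^t)-Dt\qquad(t\in\cO).
\]
The map $\theta_D$ is additive and vanishes on constants. We need the following special case of a result of Ax \cite{Ax}; see also \cite[Proposition 4]{Ros}.

\begin{theorem}\label{t:ax}
Let $\gamma_1,\dots,\gamma_m\in\R$ be linearly independent over $\Q$, let $y_1,\dots,y_m\in\cF\setminus\{0\}$ and let $f\in\cF$. If $\sum_j\gamma_j\,Dy_j/y_j=Df$ for every derivation $D$ of $\cF$, then each $y_j$ is algebraic over $\R$, and hence constant.
\end{theorem}

The next lemma is the main step in Ax's proof of Schanuel's conjecture for function fields. We reproduce the argument in the form that we need.

\begin{lemma}\label{l:ax}
Let $c_i\in\cF$ and $t_i\in\cO$ be finitely many elements with $\sum_ic_i\theta_D(t_i)=0$ for every derivation $D$ of $\cF$. Then $\sum_ic_i\psi(t_i)=0$ for every additive map $\psi:\cO\to\cF$ that vanishes on constants.
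\end{lemma}

\begin{proof}
Both $\theta_D$ and $\psi$ are $\Q$-linear maps on $\cO/\R$. After rewriting the sums in terms of a basis, it suffices to prove that all $c_i$ vanish if the $t_i$ are linearly independent over $\Q$ modulo constants.

Suppose not, and take a counterexample with as few terms as possible and with $c_1=1$. For a partial derivative $\partial$, the commutator $[\partial,D]$ is a derivation, and $\partial e^t=e^t\partial t$ gives $\partial(\theta_D(t))=\theta_{[\partial,D]}(t)$. Applying $\partial$ to the hypothesis therefore shows that $\sum_i(\partial c_i)\theta_D(t_i)=0$ for all $D$. This sum has fewer terms, so $\partial c_i=0$ for all $i$. Thus each $c_i$ is a real number.

Write $c_i=\sum_jm_{ij}\gamma_j$, with integers $m_{ij}$ and with real numbers $\gamma_j$ that are linearly independent over $\Q$. Theorem \ref{t:ax} applies to $y_j=\exp(\sum_im_{ij}t_i)$ and $f=\sum_ic_it_i$. It shows that each $\sum_im_{ij}t_i$ is constant. Hence all $m_{ij}$ are zero, which contradicts $c_1=1$.
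\end{proof}

\section{Exponential bodies}\label{sec:exp}

\subsection{Definition and density}

Sublevel sets of exponential sums were used in \cite[Section 4.3]{Dew} to approximate planar bodies. We impose an arithmetic condition on the exponents.

\begin{definition}\label{d:exp}
Let $b_j\in\Q^d$, for $1\leq j\leq4d^2$, be vectors any $d$ of which are linearly independent. Let $s_{jl}$, for $1\leq j\leq 4d^2$ and $1\leq l\leq9d^3$, be real numbers that are algebraically independent over $\Q$. Let $A'$ consist of all the vectors $s_{jl}b_j$ together with a finite, possibly empty, subset of $\Q^d$. Consider a function
\[
H(x)=\sum_{a\in A}c_ae^{a\cdot x},\qquad c_a>0,
\]
where either $A=A'$, or else $A=A'\cup-A'$ and $c_{-a}=c_a$ for all $a$. If $C=\{x:H(x)\leq1\}$ is bounded and $H$ takes some value less than $1$, we call $C$ an \emph{exponential body}. In the second case we say that $C$ has \emph{symmetric type}.
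\end{definition}

The Hessian of $H$ is positive definite, and $\nabla H\neq0$ on $\partial C=\{H=1\}$. So $C$ is regular, with analytic boundary of positive curvature. By the Lindemann--Weierstrass theorem, \eqref{e:example} is an exponential body of symmetric type.

\begin{lemma}\label{l:dense}
Exponential bodies are dense in $\cC_d$, and those of symmetric type are dense in $\cK_d$.
\end{lemma}

\begin{proof}
It suffices to approximate a polytope $T=\{x:a_i\cdot x\leq h_i\text{ for all }i\}$ with non-zero rational $a_i$, where in the symmetric case the inequalities come in opposite pairs. Let $S$ be a non-empty compact subset of the interior of $T$. For a large integer $m$, the function $\sum_ie^{m(a_i\cdot x-h_i)}$ is less than $1/2$ on $S$ and greater than $1$ outside $T$. Adding the remaining terms of Definition \ref{d:exp} with small coefficients gives an exponential body between $S$ and $T$.
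\end{proof}

\subsection{Relations between boundary points}

Fix an exponential body $C=\{H\leq1\}$. A \emph{relation} is a finite family of analytic maps $x_i:U\to\partial C$ and coefficients $\lambda_i\in\cO$ such that
\begin{equation}\label{e:relation}
\sum_i\lambda_i\nabla H(x_i)\cdot Dx_i=0\qquad\text{for every derivation $D$ of }\cF.
\end{equation}
When $D$ is a partial derivative each term vanishes separately, so the content of \eqref{e:relation} lies in the other derivations.

\begin{lemma}\label{l:upgrade}
For every relation and every additive map $\psi:\cO\to\cF$ that vanishes on constants,
\begin{equation}\label{e:upgrade}
\sum_i\sum_{a\in A}\lambda_ic_ae^{a\cdot x_i}\,\psi(a\cdot x_i)=0.
\end{equation}
In particular, if $\psi$ is also $\R$-linear then $\sum_i\lambda_i\nabla H(x_i)\cdot\psi(x_i)=0$.
\end{lemma}

\begin{proof}
Applying $D$ to $H(x_i)=1$ gives
\[
\nabla H(x_i)\cdot Dx_i=-\sum_{a\in A}c_ae^{a\cdot x_i}\theta_D(a\cdot x_i).
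\]
Substitute this into \eqref{e:relation} and use Lemma \ref{l:ax}.
\end{proof}

Constant maps contribute nothing to \eqref{e:relation}, and terms with the same map can cancel. In the symmetric type, so can terms with opposite maps. There are no other short relations.

\begin{lemma}\label{l:short}
Let $(x_i,\lambda_i)_{i=1}^k$ be a relation with $k\leq2d$. Suppose that $x_1$ is not constant and that $x_i\neq x_1$ for $i\geq2$. If $C$ has symmetric type, suppose also that $x_i\neq-x_1$ for $i\geq 2$. Then $\lambda_1=0$.
\end{lemma}

\begin{proof}
Suppose that $\lambda_1\neq0$. Put $\sigma=1$ if $C$ has symmetric type and $\sigma=0$ otherwise. By analyticity there are a point $z\in U$ and a partial derivative $\partial$ such that $\lambda_1(z)\neq0$ and the vectors
\[
\partial x_1(z),\qquad x_1(z)-x_i(z)\quad(i\geq2),\qquad x_1(z)+x_i(z)\quad(i\geq1,\text{ only if }\sigma=1)
\]
are all non-zero. There are at most $4d$ of these vectors, and each is orthogonal to at most $d-1$ of the $b_j$. Fix $j$ such that $b:=b_j$ is orthogonal to none of them. Write $s_l:=s_{jl}$ and $\xi_i:=\partial x_i(z)\in\R^d$, and for $s\in\R$ define
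\[
g_s:=\sum_{i=1}^k(b\cdot\xi_i)\,\lambda_i\bigl(e^{s\,b\cdot x_i}-\sigma e^{-s\,b\cdot x_i}\bigr)\in\cO.
\]

We first show that the $9d^3$ functions $g_{s_l}$ span a real vector space of dimension at most $2d^2$. Extend the numbers $s_{j'l}$ to a transcendence basis of $\R$ over $\Q$. For $y\in\R^{9d^3}$, let $\delta_y:\R\to\R$ be the unique derivation of the field $\R$ that sends each $s_l$ to $y_l$ and the rest of this basis to zero. It depends linearly on $y$. Hence the vectors $y$ for which $\delta_y$ kills every coordinate of every $\xi_i$ form a subspace $Y$ of codimension at most $dk\leq2d^2$. For $y\in Y$, the map $\psi(t):=\delta_y(\partial t(z))$ is additive and vanishes on constants. Moreover $\psi(a\cdot x_i)=\delta_y(a)\cdot\xi_i$. This equals $\pm y_l\,b\cdot\xi_i$ if $a=\pm s_lb$, and it is zero for every other $a\in A$. So \eqref{e:upgrade} reads
\[
\sum_ly_l\,c_{s_lb}\,g_{s_l}=0\qquad\text{for all }y\in Y,
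\]
which proves the bound on the dimension.

Consequently the functionals $f\mapsto\partial^mf(z)$, for $0\leq m\leq2d^2$, are linearly dependent on this span. Thus there is a monic real polynomial $Q$, of some degree $m\leq2d^2$, such that
\[
F(s):=\bigl(Q(\partial)g_s\bigr)(z)
\]
vanishes at all $9d^3$ numbers $s_l$. We can write $F(s)=\sum_\beta F_\beta(s)e^{\beta s}$, where $\beta$ runs over at most $4d$ distinct numbers of the form $\pm b\cdot x_i(z)$ and each $F_\beta$ is a polynomial of degree at most $m$. By the choice of $b$, only one exponential in $g_s$ contributes to $\beta=b\cdot x_1(z)$. For this $\beta$ the coefficient of $s^m$ in $F_\beta$ is $\lambda_1(z)(b\cdot\xi_1)^{m+1}\neq0$. By Rolle's theorem and induction, a non-trivial sum of this form has fewer than $\sum_\beta(m+1)$ real zeros. Since $4d(2d^2+1)\leq9d^3$, this is a contradiction.
\end{proof}

\section{Independence of packings with random radii}\label{sec:main}

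\subsection{Localising a stress}

Let $C=\{H\leq1\}$ be an exponential body, let $G=(V,E)$ be a graph and let $U\subset\R^V_{>0}$ be an open ball. We regard the radii $r_v$ as the coordinate functions on $U$, and write $\partial_v$ for the corresponding partial derivatives. A \emph{stressed family} consists of analytic maps
\[
p_v:U\to\R^d,\qquad x_{vw}:U\to\partial C,\qquad \omega:U\to\R^E,
\]
with $\omega$ not identically zero, that satisfy \eqref{e:stress} and \eqref{e:contact} at every point of $U$. Here $\nu_{vw}=\nabla H(x_{vw})/\|\nabla H(x_{vw})\|$. We put
\[
\lambda_{vw}:=\frac{\omega_{vw}}{\|\nabla H(x_{vw})\|}\in\cO,\qquad f_{vw}:=\omega_{vw}\nu_{vw}=\lambda_{vw}\nabla H(x_{vw}).
\]
The following lemma is the key step of the paper.

\begin{lemma}\label{l:local}
In a stressed family, $(x_{uw},\lambda_{uw})_{w\in N(u)}$ is a relation for each vertex $u$.
\end{lemma}

\begin{proof}
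Sums over $(v,w)$ will run over ordered pairs of adjacent vertices. For any additive map $T:\cF\to\cF$, the conditions \eqref{e:contact} and \eqref{e:stress} give
\begin{equation}\label{e:work}
\sum_{(v,w)}f_{vw}\cdot T(r_vx_{vw})=\sum_{vw\in E}f_{vw}\cdot(Tp_w-Tp_v)=0.
\end{equation}
Since $x_{vw}$ takes values in $\partial C$, we also have
\begin{equation}\label{e:tangent}
f_{vw}\cdot\partial_ux_{vw}=0\qquad\text{for all }u\in V.
\end{equation}
We use \eqref{e:work} three times. With $T=\partial_u$ it gives, by \eqref{e:tangent},
\[
\sum_{w\in N(u)}f_{uw}\cdot x_{uw}=0\qquad\text{for all }u\in V.
\]
Next take $T=D$, an arbitrary derivation of $\cF$. The terms containing $Dr_v$ sum to zero by the last equation, so $\sum_{(v,w)}r_vf_{vw}\cdot Dx_{vw}=0$. In other words, $(x_{vw},r_v\lambda_{vw})_{(v,w)}$ is a relation. The map $\psi=D\circ\partial_u$ is $\R$-linear and vanishes on constants, so Lemma \ref{l:upgrade} gives
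\begin{equation}\label{e:second}
\sum_{(v,w)}r_vf_{vw}\cdot D\partial_ux_{vw}=0.
\end{equation}
Finally take $T=D\circ\partial_u$. Expanding by the product rule, we obtain
\[
\sum_{w\in N(u)}f_{uw}\cdot Dx_{uw}+\sum_{(v,w)}(Dr_v)\,f_{vw}\cdot\partial_ux_{vw}+\sum_{(v,w)}r_vf_{vw}\cdot D\partial_ux_{vw}=0.
\]
The second sum vanishes by \eqref{e:tangent} and the third by \eqref{e:second}. So the first vanishes too.
\end{proof}

\subsection{Proof of Theorem \ref{t:exp}}

\begin{lemma}\label{l:nofamily}
An exponential body has no stressed family.
\end{lemma}

\begin{proof}
In a stressed family the rows $R_{vw}$ have entries in $\cF$ and are linearly dependent over $\cF$. Delete edges until they form a minimal dependent set. The dependencies then form a one-dimensional space over $\cF$. After clearing denominators we obtain a stressed family in which every $\omega_{vw}$ is a non-zero element of $\cO$.

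Call an edge $vw$ \emph{moving} if $\nu_{vw}$ is not constant. As $C$ is regular, this holds if and only if $x_{vw}$ is not constant, and if and only if $x_{wv}$ is not constant. We claim that some edge is moving. By \eqref{e:stress} no vertex has degree one, so $G$ contains a cycle $v_1,\dots,v_k$. Summing \eqref{e:contact} around it gives
\[
\sum_{i=1}^kr_{v_i}\bigl(x_{v_iv_{i+1}}-x_{v_iv_{i-1}}\bigr)=0\quad\text{on }U,
\]
with indices taken modulo $k$. If all the brackets were constant then all would be zero, contrary to \eqref{e:contact}. This proves the claim.

We now group the moving edges into paths. If $C$ has symmetric type, say that two moving edges $uw$ and $uw'$ are \emph{linked at $u$} if $x_{uw'}=-x_{uw}$ and $\lambda_{uw'}=-\lambda_{uw}$ identically. If $C$ does not have symmetric type, no edges are linked. An edge is linked to at most one other edge at each of its ends. In the symmetric type we have $x_{wv}=-x_{vw}$ for every edge. So along a sequence $v_0v_1,v_1v_2,\dots$ of consecutively linked edges, all the maps $x_{v_iv_{i+1}}$ are equal to a single map $x$, and $p_{v_{i+1}}-p_{v_i}=(r_{v_i}+r_{v_{i+1}})x$. Such a sequence cannot return to a vertex. Hence the moving edges are partitioned into maximal linked paths, which we call \emph{chains}. A chain may be a single edge.

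All edges of a chain from $v$ to $w$ have the same normal $\nu$, so the sum of their rows is the form $q\mapsto\nu\cdot(q_w-q_v)$. Let $V'$ be the set of vertices at which some chain ends. The forms belonging to the chains lie in a space of dimension $d|V'|-d$ over $\cF$. Because the chains are edge-disjoint, the space of dependencies among these forms has dimension at most one. So there are at most $d|V'|-d+1$ chains, and some $u\in V'$ is an end of at most $2d$ of them.

Consider the relation at $u$ given by Lemma \ref{l:local}. Edges that are not moving contribute zero to it. Pairs linked at $u$ cancel, because $\nabla H(-x)\cdot D(-x)=\nabla H(x)\cdot Dx$ in the symmetric type. What remains is a relation with between $1$ and $2d$ terms, whose maps are distinct and non-constant and whose coefficients are non-zero. In the symmetric type, combine any two terms with opposite maps into one. The new coefficient is non-zero, as the two edges are not linked. The resulting relation contradicts Lemma \ref{l:short}.
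\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exp}]
Fix a graph $G$ on $V$. Let $Z$ be the set of tuples $(r,p,x,\omega)$ that satisfy \eqref{e:stress}, \eqref{e:contact}, $H(x_{vw})=1$ and $\|\omega\|^2=1$. It is cut out by analytic equations in the open set where $r_v>0$, $\nabla H(x_{vw})\neq0$ and $x_{vw}\neq x_{vw'}$ for $w\neq w'$. By Lemmas \ref{l:section} and \ref{l:nofamily}, its projection to $\R^V_{>0}$ is a null set. There are finitely many graphs on $V$, so for almost all $r$ every $C$-packing with radii $r$ is independent. Lemma \ref{l:maxwell} gives the other two conclusions.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

\begin{proof}[Proof of Theorem \ref{t:main}]
We work in either $\cC_d$ or $\cK_d$. For a body $C$, not necessarily regular, and positive integers $n,m$, let $B_{n,m}(C)$ be the set of $r\in[1/m,m]^n$ for which the following data exist:
\begin{enumerate}[(a)]
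\item a $C$-packing with radii $r$ and with $\|p_v\|\leq m$ for all $v$;
\item unit vectors $\nu_{vw}=-\nu_{wv}$ and numbers $\omega_{vw}=\omega_{wv}$, for all pairs $v\neq w$, with $\|\omega\|=1$ and $\sum_w\omega_{vw}\nu_{vw}=0$ for each $v$,
\end{enumerate}
such that whenever $\omega_{vw}\neq0$, the bodies $C_v$ and $C_w$ meet and $\nu_{vw}\cdot(y'-y)\geq0$ for all $y\in C_v$ and $y'\in C_w$. If $C$ is regular, then $\bigcup_mB_{n,m}(C)$ is exactly the set of radii of $C$-packings of $n$ bodies that are not independent.

The data range over a compact set, and the conditions are preserved under limits in which $C$ also varies. Hence $B_{n,m}(C)$ is compact, and any open set containing it contains $B_{n,m}(C')$ for all $C'$ near $C$. By outer regularity of Lebesgue measure, the set
\[
\mathcal{G}_{n,m}:=\{C:\ B_{n,m}(C)\text{ has measure less than }1/m\}
\]
is open. It is dense by Theorem \ref{t:exp} and Lemma \ref{l:dense}. So the regular bodies that lie in every $\mathcal{G}_{n,m}$ form a comeagre set. For such a body every $B_{n,m}(C)$ is null, since these sets increase with $m$. This proves (i), and Lemma \ref{l:maxwell} gives (ii) and (iii).
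\end{proof}

\section{Packings with tight contact graphs}\label{sec:sharp}

We follow the strategy of \cite[Sections 5 and 6]{Dew}, which is to make the edges of a packing pairwise non-parallel and then to tilt the normals. In the plane the initial packing comes from the Koebe--Andreev--Thurston theorem and its extension by Schramm. In higher dimensions we obtain it by filling holes.

\subsection{Filling holes in general position}

Let $\cB_d^+\subset\cK_d$ be the set of bodies with $C^2$ boundary of positive curvature. It is dense by Lemma \ref{l:dense}.

\begin{lemma}\label{l:bump}
Let $C\in\cB_d^+$ and let $x_1,\dots,x_k\in\partial C$ be pairwise non-parallel, with outer unit normals $\nu_i$. If points $x_i'$ and unit vectors $\nu_i'$ are close enough to $x_i$ and $\nu_i$, then some $C'\in\cB_d^+$ has each $x_i'$ on its boundary with normal $\nu_i'$. We can arrange that $C'\to C$ as $(x',\nu')\to(x,\nu)$, and that $C'$ agrees with $C$ outside prescribed open cones around the vectors $\pm x_i$.
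\end{lemma}

\begin{proof}
Use bump functions to add to $\|\cdot\|_C$ an even, positively homogeneous function that is supported in disjoint narrow cones around the $\pm x_i$ and gives the required value and gradient at each $x_i'$. It can be taken $C^2$-small on the unit sphere, so the curvature stays positive.
\end{proof}

For a packing of $C\in\cB_d^+$, put $\rho(y):=\min_v(\|y-p_v\|_C-r_v)$. A \emph{hole} is a local maximum $y$ of $\rho$ with $\rho(y)>0$. We \emph{fill} it by adding the body $y+\rho(y)C$, which touches exactly the bodies that attain the minimum. At a hole, no non-zero vector has non-negative inner product with the gradients of all the terms attaining the minimum; otherwise, by strict convexity of $C$, the function $\rho$ would increase in that direction. It follows that the new body touches at least $d+1$ others, and that the local maximum is strict.

If the bodies of a packing are numbered, call a body \emph{seated} if it fills a hole of the packing formed by its predecessors.

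\begin{lemma}\label{l:seed}
For every $C\in\cB_d^+$ and $\eta>0$ there is a numbered $C$-packing in which the proportion of bodies that are not seated is less than $\eta$.
\end{lemma}

\begin{proof}
Place tiny disjoint copies of $C$ at the points of $m^{-1}\mathbb{Z}^d$, with $m$ so large that these copies, and all homothets of $C$ that fit between them, have diameter less than $1$. Then repeat the following step $k$ times: fill a hole at which $\rho$ attains its global maximum, together with all its translates by $\mathbb{Z}^d$. The maximum exists by periodicity, and it is positive because a locally finite packing of strictly convex bodies does not cover space. Keep the bodies with centres in a large cube, and number them compatibly with the order of the steps. All of them are seated, apart from the initial ones and some that lie within a bounded distance of the boundary of the cube. It remains to take $k$, and then the cube, large enough.
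\end{proof}

\begin{lemma}\label{l:general}
Let $d\geq3$, let $C\in\cB_d^+$ and let $P$ be a numbered $C$-packing. Arbitrarily close to $C$ and $P$ there are $C'\in\cB_d^+$ and a $C'$-packing whose edge vectors $p_w-p_v$ are pairwise non-parallel, and in which each body that was seated in $P$ touches at least $d+1$ of its predecessors.
\end{lemma}

\begin{proof}
We use induction on the number of bodies. Apply the lemma, with a much smaller error, to all bodies but the last. If the last body is not seated, shrink it slightly so that it touches nothing. Suppose that it is seated. By Lemma \ref{l:bump} we may perturb the earlier bodies and the shape, without changing the contact graph, so that the radii and the coordinates of the centres are algebraically independent. A strict local maximum persists under small perturbations, so there is a hole $y$ close to the original one. Fill it with a body of radius $s$.

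Call a new edge \emph{bad} if it is parallel to some other edge. We claim that all bad edges lie on one line. Otherwise there are bad edges to vertices $u$ and $v$ such that $y,p_u,p_v$ are not collinear. Then $y-p_u$ is parallel to some $p_a-p_b$, where $\{a,b\}$ is an old edge or contains $u$. Likewise $y-p_v$ is parallel to some $p_{a'}-p_{b'}$, where $\{a',b'\}$ is an old edge or contains $v$. These two differences and $p_u-p_v$ are pairwise non-parallel and linearly dependent. As the centres are generic and $d\geq3$, the three pairs must form a triangle $u,v,w$. So either $y=p_w$, which is impossible, or $y=p_u+p_v-p_w$ and both $uw$ and $vw$ are old edges. In the latter case $s+r_u=r_v+r_w$ and $s+r_v=r_u+r_w$. Hence $r_u=r_v$, a contradiction.

Suppose that there are bad edges, lying on a line $\ell$. There are at most two of them. We can move $y$ slightly off $\ell$ and adjust $s$ so that these contacts are kept. For one edge this is clear. For edges to $u$ and $v$ it holds because $\|y-p_u\|_{C'}-\|y-p_v\|_{C'}$ has non-zero derivative along $\ell$, where $C'$ is the current shape. After this move no two edge vectors are parallel. The other new edges were not bad, so Lemma \ref{l:bump} restores those contacts without changing the shape near the direction of $\ell$ or of any old edge.
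\end{proof}

\subsection{Proof of Theorem \ref{t:sharp}}

We use the theorem of Nash-Williams \cite{NW} that a multigraph is $(d,d)$-tight if and only if it is the union of $d$ edge-disjoint spanning trees.

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Let $\mathcal{T}_m$ be the set of regular $C\in\cK_d$ that have an independent packing $(G,p,r)$ with $G$ tight and with at least $m$ bodies. For such a packing, fix one centre. The map $p\mapsto(\|p_v-p_w\|_C-r_v-r_w)_{vw\in E}$ then has a non-degenerate zero. By the stability facts of Section \ref{sec:prelim}, there is an independent $C'$-packing $(G,p',r')$ for every regular $C'\in\cK_d$ near $C$ and every $r'$ near $r$. So $\mathcal{T}_m$ is open among the regular bodies of $\cK_d$, and it suffices to prove that it is dense. For $d=2$ this follows by applying \cite[Theorem 1.5]{Dew} to wheel graphs; that theorem realises every $(2,2)$-sparse planar graph by an independent packing, for a comeagre set of bodies. Now let $d\geq3$.

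By Lemmas \ref{l:seed} and \ref{l:general}, a dense set of bodies in $\cB_d^+$ have a packing with pairwise non-parallel edges in which all but $N<\eta n$ of the $n$ bodies touch at least $d+1$ predecessors. Partition the vertices into as few parts as possible, say $k$, so that each part induces a graph with $d$ edge-disjoint spanning trees. Single vertices are allowed as parts.

There are at most $dk$ edges between different parts. Otherwise, consider a minimal collection of $k'\geq2$ parts joined by at least $d(k'-1)$ edges. Any $d(k'-1)$ of those edges form a tight multigraph on these parts, so the parts could be merged. On the other hand, in all but $N$ of the parts, the first vertex has at least $d+1$ earlier neighbours, and these lie in other parts. Hence $(d+1)(k-N)\leq dk$, so $k\leq(d+1)N$. Some part therefore has more than $1/((d+1)\eta)$ vertices, and this exceeds $m$ if $\eta$ is small.

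Keep only the bodies in this part, and let $G$ be the union of $d$ edge-disjoint spanning trees of it. Delete the columns of one vertex from the rigidity matrix of $G$. The determinant of the resulting square matrix is multilinear in the normals. It is non-zero when the edges of the $i$th tree are given the $i$th coordinate vector, as in \cite{WW}. Hence it is non-zero for some unit normals arbitrarily close to the actual ones. By Lemma \ref{l:bump}, an arbitrarily small change of shape gives the edges of $G$ these normals, keeps their contact points, and moves the boundary slightly inwards at all the other contacts. The new shape lies in $\mathcal{T}_m$.
\end{proof}

\section{Packings with persistent stresses}\label{sec:counter}

\subsection{Proof of Theorem \ref{t:ball}}

We start from equal balls with a dense bipartite contact graph. Such packings were constructed from algebraic geometry codes by Karthik C.~S.\ and Manurangsi \cite{KM}, building on \cite{ABV}. We include a short proof of the version that we need.

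\begin{lemma}\label{l:code}
There is $c>0$ such that for all large $d$ there are disjoint non-empty finite sets $X_0,X_1\subset\R^{d-4}$ and a number $\tau>0$ with the following properties. Squared distances between distinct points of the same set are at least $\tau+2$. Squared distances between the two sets are at least $\tau$. Each point is at squared distance exactly $\tau$ from at least $2^{cd}$ points of the other set.
\end{lemma}

\begin{proof}
Let $g$ be the largest power of $8$ with $448g\leq d$. By \cite{GS} there is a smooth projective curve over $\mathbb{F}_{64}$ of genus at most $g$ with at least $7g$ rational points. By Weil's theorem it has at most $(1+8)^{2g}$ divisor classes of each degree. Choose distinct rational points $z_0,\dots,z_N$, where $N=7g-1$, and regard the $2^N$ subsets of $\{z_1,\dots,z_N\}$ as divisors. At least
\[
\Delta:=\frac{2^N}{(N+1)81^g}=\frac1{14g}\Bigl(\frac{128}{81}\Bigr)^g
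\]
of them lie in one class, of degree $a$ say. For large $d$ we have $\Delta\geq2^{cd}>1$, and so $a<N$.

Identify the fibres of the corresponding line bundle at $z_0,\dots,z_N$ with $\mathbb{F}_{64}$. For $i=0,1$, let $S_i$ be the set of global sections with value $i$ at $z_0$. Two distinct sections in the same $S_i$ agree at no more than $a-1$ of the points $z_1,\dots,z_N$. Sections in different sets agree at no more than $a$ of them. Each of our $\Delta$ divisors is the zero divisor of a section in $S_1$, so every section has at least $\Delta$ partners for which equality holds. Map each section to $\R^{64N}\subset\R^{d-4}$ by replacing each of its values at $z_1,\dots,z_N$ by the corresponding coordinate vector of $\R^{64}$. The images of $S_0$ and $S_1$ have the required properties, with $\tau=2(N-a)$.
\end{proof}

Next we let every ball move on a circle of its own, using Lenz's device of two orthogonal planes (see \cite{Erd}). An inversion then converts these motions into independent changes of radius.

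\begin{proof}[Proof of Theorem \ref{t:ball}]
For each $x\in X_0\cup X_1$ choose an angle $\phi_x$, and let $u_x=\frac12(\cos\phi_x,\sin\phi_x)$. In $\R^{d-4}\times\R^2\times\R^2$ put
\[
y_x=(x,u_x,0)\quad(x\in X_0),\qquad y_x=(x,0,u_x)\quad(x\in X_1).
\]
Squared distances between the two sets grow by exactly $1/2$, and those within each set do not decrease. So for all choices of angles, the balls with centres $y_x$ and radius $s=\frac12\sqrt{\tau+1/2}$ form a packing in which each ball touches at least $2^{cd}$ others.

Let $o=(0,(t,0),(t,0))$, with $t$ so large that $o$ lies outside all the balls for all angles. Inversion in the unit sphere about $o$ gives a ball packing with the same contact graph and with radii
\[
r_x=\frac{s}{\|y_x-o\|^2-s^2}=\frac{s}{\|x\|^2+\frac14+2t^2-s^2-t\cos\phi_x}.
\]
Each $r_x$ is a non-constant continuous function of $\phi_x$ alone. Hence the radii fill a product of non-degenerate intervals.
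\end{proof}

\subsection{Proof of Theorem \ref{t:rot}}

Put $I=\{0,2,4\}$ and $J=\{1,3,5,6,7\}$. Given a body $C$ and radii $r_0,\dots,r_7$, we look for points $x_k\in\partial C$ with outer unit normals $\nu_k$, numbers $\omega_k$, and numbers $t_{ji}$ (for $j\in J$ and $i\in I$) with $\sum_it_{ji}=1$, such that
\begin{align}
\bigl(x_j,\|x_j\|^2-r_j^2\bigr)-\sum_{i\in I}t_{ji}\bigl(x_i,\|x_i\|^2-r_i^2\bigr)&=0\qquad(j\in J),\label{e:rot1}\\
\omega_i(\nu_i,r_i)+\sum_{j\in J}t_{ji}\,\omega_j(\nu_j,r_j)&=0\qquad(i\in I).\label{e:rot2}
\end{align}
These equations imply
\begin{equation}\label{e:balance}
\sum_k\omega_k\nu_k=0,\qquad\sum_k\omega_k\,x_k\otimes\nu_k=0.
\end{equation}

We begin with a \emph{model solution} in $\mathbb{C}\times\R\times\mathbb{C}\times\mathbb{C}=\R^7\subset\R^d$. Let $\zeta$ and $\alpha$ be the unit complex numbers with arguments $\pi/4$ and $\pi/16$. For small $\epsilon>0$, put $\gamma=\sqrt{(1-\epsilon^2)/3}$ and
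\[
x_k=(\zeta^k,\epsilon,0,0),\qquad\nu_k=(\epsilon\alpha\zeta^k,\gamma,\gamma\zeta^k,\gamma\zeta^{2k}),\qquad\omega_k=(-1)^k,\qquad r_k=\sqrt2.
\]
Let $t_{ki}$ be the barycentric coordinates of $x_k$ with respect to $x_0,x_2,x_4$. Then \eqref{e:rot1} is clear. The left side of \eqref{e:rot2} is $\sum_k(-1)^kt_{ki}(\nu_k,r_k)$. It vanishes because $t_{ki}(\nu_k,r_k)$, as a function of $k$, is a linear combination of the powers $\zeta^{mk}$ with $|m|\leq3$.

\begin{lemma}\label{l:robust}
For all small $\epsilon>0$ there is $C_0\in\cK_d$, contained in the $3\epsilon$-neighbourhood of the model octagon, with the following property. If $C\in\cC_d$ is regular and close enough to $C_0$, and all $r_k$ are close enough to $\sqrt2$, then \eqref{e:rot1} and \eqref{e:rot2} have a solution as close as we wish to the model solution.
\end{lemma}

\begin{proof}
In the model, $\nu_k\cdot(x_k-x_l)>0$ for $l\neq k$, and $\nu_k\cdot(x_k+x_l)>0$ for all $l$. Fix $\kappa>0$. At each $x_k$ place a spherical cap with outer normal $\nu_k$, of curvature $1/\kappa$ if $k\in I$ and of curvature $\kappa$ if $k\in J$. Let $C_0$ be the convex hull of these caps and their negatives. If the caps are small enough, then they lie in $\partial C_0$ and $C_0$ lies in the required neighbourhood. Parametrise the boundaries of nearby bodies by radial projection. By the stability facts of Section \ref{sec:prelim}, it suffices to show that for $C_0$ the left sides of \eqref{e:rot1} and \eqref{e:rot2} define a submersion in $(x,\omega,t)$ at the model solution.

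Suppose that a linear combination of them, with multipliers $(A_j,\mu_j)$ and $(B_i,\phi_i)$ in $\R^d\times\R$, has zero derivative. Differentiating with respect to $\omega_i$ and $\omega_j$ gives
\begin{equation}\label{e:mult1}
B_i\cdot\nu_i+\sqrt2\phi_i=0,\qquad\sum_{i\in I}t_{ji}\bigl(B_i\cdot\nu_j+\sqrt2\phi_i\bigr)=0.
\end{equation}
Differentiating with respect to $t$ shows that, for each $j\in J$,
\begin{equation}\label{e:mult2}
\omega_j\bigl(B_i\cdot\nu_j+\sqrt2\phi_i\bigr)-A_j\cdot x_i\quad\text{does not depend on }i\in I.
\end{equation}
Moving $x_j$ and $x_i$ along their caps gives
\begin{equation}\label{e:mult3}
A_j+2\mu_jx_j+\kappa\,\omega_j\sum_{i\in I}t_{ji}B_i\in\R\nu_j,\qquad\omega_iB_i-\kappa\sum_{j\in J}t_{ji}(A_j+2\mu_jx_i)\in\R\nu_i.
\end{equation}
We show that this linear system has only the zero solution when $\kappa=0$. The same then holds for small $\kappa>0$, which proves the lemma.

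For $\kappa=0$, conditions \eqref{e:mult1} and \eqref{e:mult3} give $B_i=-\sqrt2\phi_i\nu_i$ and $\sum_it_{ji}(1-\nu_i\cdot\nu_j)\phi_i=0$. With $s=1/\sqrt2$, the matrix of the last equations for $j=1,3,6$ tends, as $\epsilon\to0$, to
\[
\frac16\begin{pmatrix}2-s&4s-1&1-3s\\1-3s&4s-1&2-s\\6&-4&6\end{pmatrix}.
\]
This matrix is invertible: for a vector in its kernel, the first two rows give $\phi_0=\phi_4$, the third gives $\phi_2=3\phi_0$, and the first then gives $8s\phi_0=0$. So for small $\epsilon$ all $\phi_i$ and $B_i$ vanish. By \eqref{e:mult2}, the first complex coordinate of $A_j$ is zero. By \eqref{e:mult3}, $A_j=a_j\nu_j-2\mu_jx_j$ for some real $a_j$, so $a_j\epsilon\alpha=2\mu_j$. As $\alpha$ is not real, $a_j=\mu_j=0$, and hence $A_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rot}]
Let $C$ be regular and close to $C_0$, and let $r_0,\dots,r_7,r_0',\dots,r_7'$ be close to $\sqrt2$. Lemma \ref{l:robust} gives one solution for $r$ and one for $r'$. We mark everything that belongs to the second with a prime.

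By \eqref{e:rot1}, the points $x_k$ lie in a plane $o+\Pi$, with $\Pi$ a linear subspace, and $r_k^2-\|x_k\|^2$ is an affine function of $x_k$. We can therefore choose the point $o$ in this plane so that $r_k^2=\|x_k-o\|^2+h^2$ for a constant $h$ close to $1$. In the Euclidean space $X=\Pi\oplus\R$, the vectors $\hat x_k=(x_k-o,h)$ have lengths $r_k$. Let $N$ be the span of the $\nu_k$. The five vectors $\nu_j$ with $j\in J$ are linearly independent, as they are in the model. So by \eqref{e:rot2}, $\dim N=5$ and there is a linear form $L$ on $N$ with $L(\nu_k)=r_k$ for all $k$. Define bilinear forms on $X\times N$ by
\[
\beta\bigl((\xi,a),\nu\bigr)=\xi\cdot\nu,\qquad\sigma\bigl((\xi,a),\nu\bigr)=aL(\nu)/h.
\]
Near the model their operator norms are at most $2\epsilon$ and $3$ respectively. In particular $\Pi\cap N=\{0\}$.

On the $34$-dimensional space $(X\otimes X')\oplus(N\otimes N')$, take the tensor inner product on each summand, and pair the two summands by
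\[
\langle y\otimes y',\nu\otimes\nu'\rangle:=\sigma(y,\nu)\beta'(y',\nu')-\beta(y,\nu)\sigma'(y',\nu').
\]
This pairing has norm at most $12\epsilon<1$, so the result is a positive definite inner product. Embed the space isometrically in $\R^d$. We have $\sigma(\hat x_k,\nu_k)=r_k$, and $\sigma$ vanishes on $\Pi\times N$; the same holds with primes. It follows that the maps
\begin{align*}
Q_k(\xi'+\nu')&:=r_k^{-1}\,\hat x_k\otimes\xi'+\nu_k\otimes\nu'&&(\xi'\in\Pi',\ \nu'\in N'),\\
Q_l'(\xi+\nu)&:=(r_l')^{-1}\,\xi\otimes\hat x_l'-\nu\otimes\nu_l'&&(\xi\in\Pi,\ \nu\in N)
\end{align*}
preserve inner products. Extend them to elements of $SO(d)$. Put $z_{kl}=\hat x_k\otimes\hat x_l'$ and
\[
C_{(k)}:=z_{k0}+r_kQ_k(C-x_0'),\qquad C_{(l)}':=z_{0l}+r_l'Q_l'(C-x_0)\qquad(0\leq k,l\leq7).
\]
The point $z_{kl}$ is the image of $x_l'$ in $C_{(k)}$, where the outer normal is $\nu_k\otimes\nu_l'$. It is also the image of $x_k$ in $C_{(l)}'$, where the outer normal is $-\nu_k\otimes\nu_l'$. So these two bodies touch at $z_{kl}$ and have disjoint interiors.

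The body $C_{(k)}$ lies within distance $6\epsilon$ of the octagon with vertices $z_{k0},\dots,z_{k7}$. Projecting to $X\otimes(0,1)$ shows that the octagons for $k\neq m$ are at distance at least $h'\|x_k-x_m\|>1/2$. So for small $\epsilon$ the bodies $C_{(k)}$ are pairwise disjoint, and likewise so are the $C_{(l)}'$. We have a packing with contact graph $K_{8,8}$ and the given radii. By \eqref{e:balance}, the non-zero weights $\omega_k\omega_l'$ balance the forces and torques on every body.
\end{proof}

\begin{finalremark}
Exponential bodies approximate the Euclidean ball, so Theorems \ref{t:exp} and \ref{t:ball} show that the largest number of contacts for random radii is highly discontinuous in the shape. Our argument depends on the transcendence of the boundary, and it says nothing about algebraic bodies such as the ball in $\R^3$. It would be interesting to characterise the bodies that satisfy the conclusion of Theorem \ref{t:main}, beginning with the $\ell_q$ balls. For rotated copies, the packings of Theorem \ref{t:rot} are stressed but have few contacts. We do not know whether every packing of $n$ rotated copies of a typical body with random radii has at most $\binom{d+1}{2}(n-1)$ contacts.
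\end{finalremark}

\end{document}
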